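\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\curlm}{\mathbf{curl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\Ef}{\mathbf{E}}
\newcommand{\Hf}{\mathbf{H}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\M}{\mathcal{M}}
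\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\Xs}{\mathfrak{X}}
\newcommand{\Hs}{\mathfrak{H}}
\newcommand{\Je}{J_{\mathrm{e}}}
\newcommand{\Jm}{J_{\mathrm{m}}}
\newcommand{\LLt}{\mathbb{L}^2_{\mathrm{t}}(\partial\Omega)}
\newcommand{\Hcurl}{\mathbb{H}(\mathbf{curl},\Omega)}
\newcommand{\Hzero}{\mathbb{H}_0(\mathbf{curl},\Omega)}
\newcommand{\Tcurl}{\mathbb{H}^{-1/2}(\mathrm{curl}_{\partial\Omega})}
\newcommand{\Tdiv}{\mathbb{H}^{-1/2}(\mathrm{div}_{\partial\Omega})}

\begin{document}

\title{M-dissipative boundary conditions for Maxwell operators\\
from one orthogonal decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eller and Karabash parametrized the m-dissipative Maxwell operators in a
Lipschitz domain by contractions on the space of tangential $L^2$-fields.
We give a short constructive proof of their theorem. Integration by parts for
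$\curlm$ is read as an orthogonal decomposition of the space of interior and
boundary data into an electric and a magnetic part. This decomposition solves
the resolvent equation for one boundary condition, and a geometric series then
solves it for all the others. The proof uses neither Hodge decompositions, nor
the duality theorem for the trace spaces, nor the extension theorems of
von Neumann, Phillips, and Kochubei.
\end{abstract}

\noindent MSC-classes: 35Q61, 47B44, 35F45

\tableofcontents

\section{Introduction}

In a domain $\Om\subset\RR^3$ filled with a medium of permittivity $\ep$ and
permeability $\mu$, the Maxwell system
\[
\ep\,\pa_t\Ef=\nabla\times\Hf,\qquad \mu\,\pa_t\Hf=-\nabla\times\Ef
\]
is an equation of Schr\"odinger type for the operator
$\{\Ef,\Hf\}\mapsto\{\ii\ep^{-1}\nabla\times\Hf,\,-\ii\mu^{-1}\nabla\times\Ef\}$.
A boundary condition leads to a contraction semigroup in the energy space
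precisely when it makes this operator m-dissipative \cite{P59}.

For Lipschitz domains and bounded measurable coefficients, all such conditions
were found by Eller and Karabash \cite[Theorem 2.1]{EK}. They pass from Hodge
decompositions on $\pa\Om$ and Riesz bases in the trace spaces to a duality of
these spaces, then to reduction tuples and boundary tuples, and finally to a
boundary triple. The theorems of Kochubei \cite{K75} and Phillips \cite{P59}
complete the argument.

Each half of this route has shorter versions. Functional-analytic treatments of
the trace duality can be found in \cite{S21,HPS}. The abstract half was
streamlined by Wegner \cite{W17} and further by Arendt, Chalendar, and Eymard
\cite{ACE}, whose proof is the shortest one known to us. Picard and Trostorff
\cite{PT,T23} work instead with von Neumann's deficiency spaces. In
\cite{EK,W17,ACE,T23} one has to know beforehand that the pair of boundary maps
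is surjective, and the solvability of a given boundary value problem is deduced
from a maximality property.

The aim of this note is to prove the theorem by solving the boundary value
problem directly. The surjectivity then comes out of the same computation, and
no theory of maximal dissipative operators is required. The theorem is stated in
Section \ref{s:main}, and Sections \ref{s:dec} and \ref{s:proof} contain its
proof.

\medskip
\textbf{Notation and terminology.}
Operators are linear, and inner products are linear in the first argument. The
symbol $(\cdot|\cdot)$ without an index stands for the inner product of
$L^2(\Om,\CC^3)$. Elements of orthogonal sums are written in braces. We write
$A\subseteq B$ if $B$ extends $A$, and $I$ for identity operators. A
\emph{contraction on} a Hilbert space is an everywhere defined operator of norm
at most $1$. Finally, $\CC_+=\{\lambda\in\CC:\im\lambda>0\}$.

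\section{Main result and method of the proof}\label{s:main}

\subsection{The description of m-dissipative Maxwell operators}

\begin{defn}
An operator $T$ in a Hilbert space is \emph{dissipative} if
$\im(T\psi|\psi)\le0$ on $\dom T$. It is \emph{m-dissipative} if every
$\lambda\in\CC_+$ lies in its resolvent set and
$\|(T-\lambda I)^{-1}\|\le1/\im\lambda$.
\end{defn}

\begin{rem}\label{r:md}
We use this definition in its usual equivalent form: \emph{$T$ is m-dissipative
if and only if $T$ is dissipative and $I+\ii T=\ii(T-\ii I)$ is bijective}.
Indeed, the resolvent bound at $\lambda=\ii t$ reads
$2t\im(T\psi|\psi)\le\|T\psi\|^2$, and $t\to+\infty$ gives dissipativity.
Conversely, dissipativity gives $\|(T-\lambda I)\psi\|\ge\im\lambda\,\|\psi\|$.
So, together with any $\lambda_0\in\CC_+$, the resolvent set contains the disc
$|\lambda-\lambda_0|<\im\lambda_0$. Starting from $\ii$, we obtain the discs
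centered at $(3/2)^k\ii$, $k\ge0$, and they cover $\CC_+$.
\end{rem}

Let $\Om\subset\RR^3$ be a bounded Lipschitz domain with outward unit normal
$\nn$. Let $\ep$ and $\mu$ be real symmetric $3\times3$ matrix functions on
$\Om$ that are measurable, essentially bounded, and uniformly positive definite.
The energy space $\Xs$ is $L^2(\Om,\CC^3)^2$ with the inner product
\[
(\{\Ef,\Hf\}|\{\Ef',\Hf'\})_\Xs=(\ep\Ef|\Ef')+(\mu\Hf|\Hf').
\]
The space $\Hcurl$ of $L^2$-fields whose distributional curl is in $L^2$ carries
the graph norm, and $\Hzero$ is the closure in it of $C_0^\infty(\Om,\CC^3)$.
The symmetric Maxwell operator in $\Xs$ is
\[
\M\{\Ef,\Hf\}=\{\ii\ep^{-1}\curlm\Hf,\,-\ii\mu^{-1}\curlm\Ef\},
\qquad \dom\M=\Hzero^2 .
\]
By the definition of the distributional curl, $\M^*$ is given by the same
expression on $\dom\M^*=\Hcurl^2$.

The boundary objects are those of \cite[Section 2.1]{EK}; for this standard
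background see \cite{BCS,M03}. Put
\[
\Hs=\LLt=\{h\in L^2(\pa\Om,\CC^3):\nn\cdot h=0\text{ a.e.}\}.
\]
The fields of $C^\infty(\overline\Om,\CC^3)$, which we call smooth, are dense in
$\Hcurl$. The traces
\[
\pi_\top\uu=-\nn\times(\nn\times\uu|_{\pa\Om}),\qquad
\gamma_\top\uu=-\nn\times\uu|_{\pa\Om}
\]
extend by continuity from smooth fields to $\Hcurl$, and both extensions have
the kernel $\Hzero$. Their ranges
\[
\Tcurl=\pi_\top\Hcurl,\qquad \Tdiv=\gamma_\top\Hcurl
\]
are Hilbert spaces with the norms carried over from $\Hcurl/\Hzero$. The
notation comes from an intrinsic description of these ranges, with equivalent
norms \cite{BCS,M04}, which we shall not need.

The \emph{$\Hs$-pairing} $\langle\cdot|\cdot\rangle$ is the unique bounded
sesquilinear form on $\Tcurl\times\Tdiv$ that agrees with $(\cdot|\cdot)_\Hs$ on
traces of smooth fields (see Section \ref{s:ibp}). For a bounded operator
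$V:\Hs\to\Tcurl$, the Riesz theorem defines the bounded
\emph{$\Hs$-pairing-adjoint} $V^\#:\Tdiv\to\Hs$ by
\[
(h|V^\#w)_\Hs=\langle Vh|w\rangle,\qquad h\in\Hs,\quad w\in\Tdiv .
\]

\begin{thm}[Eller and Karabash {\cite[Theorem 2.1]{EK}}]\label{t:main}
Fix a linear homeomorphism $V$ of $\Hs$ onto $\Tcurl$. For a contraction $K$ on
$\Hs$, let $\M_K$ be the restriction of $\M^*$ to the set of all $\{\Ef,\Hf\}$
such that
\begin{equation}\label{e:bc}
(I+K)V^{-1}\pi_\top\Hf+(I-K)V^\#\gamma_\top\Ef=0 .
\end{equation}
For an extension $\hM$ of $\M$ in $\Xs$, the following are equivalent:
\begin{itemize}
\item[(i)] $\hM$ is m-dissipative;
\item[(ii)] $\hM=\M_K$ for some contraction $K$ on $\Hs$.
\end{itemize}
The map $K\mapsto\M_K$ is a bijection from the contractions on $\Hs$ onto the
m-dissipative extensions of $\M$. The operator $\M_K$ is selfadjoint if and only
if $K$ is unitary.
\end{thm}

\subsection{The method and its relation to earlier proofs}

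Condition \eqref{e:bc} has the form $\Ga_+\psi=K\Ga_-\psi$, where $\Ga_+\psi$
may be viewed as the wave entering $\Om$ and $\Ga_-\psi$ as the wave leaving it.
Consider the problem
\[
\psi+\ii\M^*\psi=F,\qquad \Ga_+\psi=b
\]
for $\psi=\{\Ef,\Hf\}$. The vector formed by the two left-hand sides is the sum
of a term containing only $\Ef$ and a term containing only $\Hf$. These terms
run through two subspaces of $\Xs\oplus\Hs$ that are orthogonal complements of
each other, so the problem is solved by projecting $\{F,b\}$. For $F=0$, at
least a fixed share of the entering energy is absorbed in $\Om$. Hence the
equation $b=K\Ga_-\psi$ can be solved by iteration.

Let us compare this with a proof of Theorem \ref{t:main} based on \cite{ACE}.
There one needs, first, the surjectivity of $V^\#\gamma_\top$, which is the
substance of the trace duality. Second, one needs Phillips' theorem, which is
proved through the closability of dissipative operators, a closed range
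argument, and the construction of a proper dissipative extension when the range
is not the whole space \cite[Proposition 2.2 and Theorem 2.3]{ACE}. Lemma
\ref{l:dec} and Corollary \ref{c:S} below replace both of these inputs. The
simplification lies there. Steps 2 and 3 in Section \ref{s:proof} are short
standard arguments; in particular, Step 2 is essentially that of
\cite[Theorems 2.5 and 3.10]{ACE}.

The two devices that we combine have their own history. Lemma \ref{l:dec} is a
form of von Neumann's decomposition associated with the graph of a closed
operator, here the operator $\uu\mapsto\{\curlm\uu,V^{-1}\pi_\top\uu\}$.
Adjoining a trace to a differential operator in this way was used for impedance
conditions in \cite{PSTW}; compare also the scattering formulation in \cite{WS}
and the main transform in \cite{DHMS}. Iteration on entering and leaving traces
is familiar from domain decomposition methods \cite{CGJ,CCP}.

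\section{Integration by parts as an orthogonal decomposition}\label{s:dec}

\subsection{The pairing and the energy identity}\label{s:ibp}

The form $(\curlm\vv|\uu)-(\vv|\curlm\uu)$ is bounded on $\Hcurl\times\Hcurl$.
It vanishes if one of the fields is in $C_0^\infty(\Om,\CC^3)$, and hence if one
of them is in $\Hzero$. Therefore
\[
\langle\pi_\top\vv|\gamma_\top\uu\rangle:=(\curlm\vv|\uu)-(\vv|\curlm\uu)
\]
is a well-defined bounded form on $\Tcurl\times\Tdiv$. For smooth fields it
equals $(\pi_\top\vv|\gamma_\top\uu)_\Hs$ by the divergence theorem. Since
smooth fields are dense, no other bounded form has this property. In particular,
this is the pairing of \cite{EK}, which is a bounded extension of the inner
product of $\Hs$.

Introduce the bounded operators
\[
P=V^{-1}\pi_\top,\qquad Q=V^\#\gamma_\top
\]
from $\Hcurl$ to $\Hs$. Both vanish on $\Hzero$, and $P$ is surjective. After
complex conjugation, the definition of $V^\#$ becomes
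\begin{equation}\label{e:ibp}
(\uu|\curlm\vv)-(\curlm\uu|\vv)=(Q\uu|P\vv)_\Hs,\qquad\uu,\vv\in\Hcurl .
\end{equation}

For $\psi=\{\Ef,\Hf\}\in\dom\M^*$, put $\Ga_\pm\psi=Q\Ef\pm P\Hf$. Then
\begin{equation}\label{e:MK}
\dom\M_K=\{\psi\in\dom\M^*:\Ga_+\psi=K\Ga_-\psi\},\qquad
\M\subseteq\M_K\subseteq\M^* .
\end{equation}
If also $\psi'=\{\Ef',\Hf'\}\in\dom\M^*$, two applications of \eqref{e:ibp} give
\begin{equation}\label{e:green}
\begin{split}
(\M^*\psi|\psi')_\Xs-(\psi|\M^*\psi')_\Xs
&=\ii(P\Hf|Q\Ef')_\Hs+\ii(Q\Ef|P\Hf')_\Hs\\
&=\tfrac{\ii}{2}\bigl[(\Ga_+\psi|\Ga_+\psi')_\Hs-(\Ga_-\psi|\Ga_-\psi')_\Hs\bigr].
\end{split}
\end{equation}
For $\psi'=\psi$, this is the energy identity
\begin{equation}\label{e:energy}
4\im(\M^*\psi|\psi)_\Xs=\|\Ga_+\psi\|_\Hs^2-\|\Ga_-\psi\|_\Hs^2 .
\end{equation}

\subsection{The electric and the magnetic subspace}

Define injective operators $\Je,\Jm:\Hcurl\to\Xs\oplus\Hs$ by
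\[
\Je\Ef=\{\Ef,\ \mu^{-1}\curlm\Ef,\ Q\Ef\},\qquad
\Jm\Hf=\{-\ep^{-1}\curlm\Hf,\ \Hf,\ P\Hf\}.
\]

\begin{lem}\label{l:dec}
The space $\Xs\oplus\Hs$ is the orthogonal sum of $\ran\Je$ and $\ran\Jm$.
\end{lem}

\begin{proof}
The norm $\|\Jm\cdot\|$ is equivalent to that of $\Hcurl$, so $\ran\Jm$ is
closed. A vector $\{\uu,\ww,y\}\in\Xs\oplus\Hs$ is orthogonal to $\ran\Jm$ if
and only if
\[
(\uu|\curlm\vv)-(\mu\ww|\vv)=(y|P\vv)_\Hs\qquad\text{for all }\vv\in\Hcurl .
\]
By \eqref{e:ibp}, every vector of $\ran\Je$ satisfies this condition.
Conversely, let the condition hold. Taking $\vv\in C_0^\infty(\Om,\CC^3)$, we
get $\uu\in\Hcurl$ and $\curlm\uu=\mu\ww$. Now \eqref{e:ibp} shows that $y-Q\uu$
is orthogonal to $\ran P=\Hs$. Thus $\{\uu,\ww,y\}=\Je\uu$.
\end{proof}

For $\psi=\{\Ef,\Hf\}$, we have
$\Je\Ef+\Jm\Hf=\{\psi+\ii\M^*\psi,\ \Ga_+\psi\}$. So Lemma \ref{l:dec} shows
that, for all $F\in\Xs$ and $b\in\Hs$, the problem
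\begin{equation}\label{e:bvp}
\psi+\ii\M^*\psi=F,\qquad\Ga_+\psi=b
\end{equation}
has exactly one solution $\psi\in\dom\M^*$. It depends linearly on $\{F,b\}$.
Hence there are linear maps $R:\Xs\to\Hs$ and $S:\Hs\to\Hs$ such that this
solution satisfies
\begin{equation}\label{e:RS}
\Ga_-\psi=RF+Sb .
\end{equation}

\begin{cor}\label{c:S}
\textup{(i)} $\|S\|<1$.

\noindent\textup{(ii)} The map $\Ga:\psi\mapsto\{\Ga_-\psi,\Ga_+\psi\}$ takes
$\dom\M^*$ onto $\Hs\oplus\Hs$.
\end{cor}

\begin{proof}
Let $\psi=\{\Ef,\Hf\}$ solve \eqref{e:bvp} with $F=0$, so that
$\M^*\psi=\ii\psi$.

(i) The operator $\Ga_+$ is bounded in the graph norm of $\M^*$, and the graph
norm of $\psi$ is $\sqrt2\,\|\psi\|_\Xs$. So
$4\|\psi\|_\Xs^2\ge\delta\|b\|_\Hs^2$ with a constant $\delta\in(0,1)$
independent of $b$. By \eqref{e:energy},
\[
\|Sb\|_\Hs^2=\|b\|_\Hs^2-4\|\psi\|_\Xs^2\le(1-\delta)\|b\|_\Hs^2 .
\]

(ii) We have $2Q\Ef=\Ga_+\psi+\Ga_-\psi=(I+S)b$, and $I+S$ is invertible by (i).
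Hence $Q$ is surjective, as is $P$. The two components of an element of
$\dom\M^*$ can be chosen independently, and (ii) follows.
\end{proof}

\section{Proof of the description of m-dissipative extensions}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: (ii) $\Rightarrow$ (i).}
By \eqref{e:MK} and \eqref{e:energy}, $\M_K$ is a dissipative extension of $\M$.
Let $F\in\Xs$. By \eqref{e:RS}, the solution of \eqref{e:bvp} belongs to
$\dom\M_K$ if and only if $b=K(RF+Sb)$. Since $\|KS\|<1$, exactly one $b$
satisfies this equation, namely
\begin{equation}\label{e:series}
b=\sum_{n=0}^\infty(KS)^nKRF .
\end{equation}
Thus $I+\ii\M_K$ is bijective, and $\M_K$ is m-dissipative by Remark \ref{r:md}.

\smallskip
\emph{Step 2: (i) $\Rightarrow$ (ii).}
The form $q(\psi,\phi)=\ii[(\hM\psi|\phi)_\Xs-(\psi|\hM\phi)_\Xs]$ on $\dom\hM$
is nonnegative because $\hM$ is dissipative. For $\phi\in\dom\M$ we have
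$q(\phi,\phi)=0$, and so, by the Cauchy--Schwarz inequality, $q(\psi,\phi)=0$
for all $\psi\in\dom\hM$. This means that $\hM\subseteq\M^*$.

Now \eqref{e:energy} gives $\|\Ga_+\psi\|_\Hs\le\|\Ga_-\psi\|_\Hs$ on $\dom\hM$.
Hence $\Ga_-\psi\mapsto\Ga_+\psi$ is a well-defined operator of norm at most $1$
on the subspace $\Ga_-\dom\hM$. Extend it by continuity to the closure of this
subspace and by zero to the orthogonal complement. We obtain a contraction $K$
on $\Hs$ with $\hM\subseteq\M_K$. Since $I+\ii\hM$ is surjective and its
extension $I+\ii\M_K$ is injective, $\hM=\M_K$.

\smallskip
\emph{Step 3: uniqueness and selfadjointness.}
By \eqref{e:MK} and Corollary \ref{c:S} (ii), $\Ga$ maps $\dom\M_K$ onto the
graph of $K$. So $\M_K$ determines $K$.

From $\M\subseteq\M_K$ we get $\M_K^*\subseteq\M^*$. By \eqref{e:green}, a
vector $\psi'\in\dom\M^*$ lies in $\dom\M_K^*$ if and only if
$(Kh|\Ga_+\psi')_\Hs=(h|\Ga_-\psi')_\Hs$ for all $h\in\Hs$. That is,
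\begin{equation}\label{e:adj}
\dom\M_K^*=\{\psi'\in\dom\M^*:\Ga_-\psi'=K^*\Ga_+\psi'\}.
\end{equation}
As $\Ga$ is surjective, $\M_K=\M_K^*$ if and only if
\[
\bigl\{\{h,Kh\}:h\in\Hs\bigr\}=\bigl\{\{K^*k,k\}:k\in\Hs\bigr\}.
\]
Here the inclusion $\subseteq$ says that $K^*K=I$, and the inclusion $\supseteq$
says that $KK^*=I$.
\end{proof}

\section{Discussion: the resolvent, trace duality, and other settings}

The remarks of this section are not used in the proof.

\begin{rem}[the resolvent]
Formula \eqref{e:series} constructs $(I+\ii\M_K)^{-1}F$ from orthogonal
projections. One starts with $b_0=0$, finds the solution $\psi_n$ of
\eqref{e:bvp} with data $\{F,b_n\}$ by projecting onto $\ran\Je$ and $\ran\Jm$,
and puts $b_{n+1}=K\Ga_-\psi_n$. Then $\|b-b_n\|_\Hs\le\|S\|^n\|b\|_\Hs$.
Neither the two subspaces nor the rate depend on $K$. The result is a resolvent
formula of Krein type, cf.\ \cite{DM}.
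\end{rem}

\begin{rem}[trace duality]
Only the boundedness of $V^\#$ was used. Its surjectivity follows from that of
$Q$. If $Q\uu=0$, then \eqref{e:ibp} gives $\uu\in\dom\curlm^*=\Hzero$, so
$V^\#$ is also injective. Hence $V^\#$ is a homeomorphism. In this way the known
duality of $\Tcurl$ and $\Tdiv$ \cite{BCS} is recovered as a consequence of the
proof.
\end{rem}

\begin{rem}[other domains]
The Lipschitz property served only to give the traces their concrete meaning.
Let $\Om\subseteq\RR^3$ be any open set, and let $P$ be any bounded operator
with kernel $\Hzero$ that maps $\Hcurl$ onto a Hilbert space $\Hs$, for example
the quotient map. Then \eqref{e:ibp} defines a bounded operator $Q$, and the
rest of the argument is unchanged.
\end{rem}

\begin{rem}[abstract operators]
Lemma \ref{l:dec} relies on the block form of $\M$. In the abstract versions of
the theorem (\cite{K75}, \cite[Section 6.3]{EK}), $\M$ is a closed densely
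defined symmetric operator, while \eqref{e:green} and the surjectivity of $\Ga$
are hypotheses. They imply that $\Ga$ vanishes on $\dom\M$, that $\M_K$ is
dissipative, and that Steps 2 and 3 remain valid. The surjectivity of
$I+\ii\M_K$ then follows from the classical adjoint criterion, though without a
formula for the solution. Namely, $-\M_K^*$ is dissipative by \eqref{e:adj} and
\eqref{e:energy}, so $\ran(I+\ii\M_K)$ is dense. Repeating the computation of
\eqref{e:adj} gives $\M_K^{**}=\M_K$. So the dissipative operator $\M_K$ is
closed, and this range is closed as well.
\end{rem}

\end{document}
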